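\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\att}{{\rm att}}
\newcommand{\mem}{{\rm mem}}
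\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spn}{{\rm Sp}^{\rm nor}}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
\newcommand{\kk}{{}^{\kappa}\kappa}

\begin{document}

\title{Cofinalities of ultrapowers of a supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the set of all cofinalities $\cf(j_U(\kappa))$, where $U$ is a
non-principal $\kappa$--complete ultrafilter on $\kappa$, and the subset
obtained from normal $U$. For supercompact $\kappa$ we determine all possible
values of these two sets, jointly with $\gb_\kappa$, $\gd_\kappa$ and
$2^\kappa$. Apart from the evident restrictions there is exactly one: if $\nu$
is a limit point of the first set and $\kappa\leq\cf(\nu)<\gb_\kappa$, then
$\nu^+$ belongs to that set. In particular, it is consistent that $\kappa$ is
supercompact and $\gb_\kappa<\cf(j_U(\kappa))<\cf(\gd_\kappa)$ for every $U$.
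\end{abstract}

\maketitle

\section{Introduction}
Much is known about the cofinalities of ultrapowers of $\omega$. In Cohen
extensions every uncountable regular cardinal up to the continuum occurs
(Roitman \cite{Ro82}, Canjar \cite{Ca88}), and Canjar \cite{Ca89} proved in
ZFC that $\cf(\gd)$ always occurs. For further restrictions and independence
results see Blass and Mildenberger \cite{BM99} and Mildenberger and Shelah
\cite{MS11}. Here we study the corresponding problem for a measurable cardinal
$\kappa$. By a {\em measure\/} we mean a non-principal $\kappa$--complete
ultrafilter on $\kappa$. For a measure $U$ let $\cf(U)$ be the cofinality, in
$\bV$, of the well order $\kk/U\cong j_U(\kappa)$, and put
\[\Sp(\kappa)=\{\cf(U):U\mbox{ is a measure}\},\quad
\Spn(\kappa)=\{\cf(U):U\mbox{ is a normal measure}\}.\]

One always has $\gb_\kappa\leq\cf(U)\leq\gd_\kappa$; see Benhamou and Goldberg
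\cite{BG25}. Benhamou and Switzer \cite[\S 6]{BS25} took up the problem of
what $\cf(U)$ can be. Using a construction of Gitik they showed, from optimal
large cardinal assumptions, that it may depend on $U$. For filters,
Ros{\l}anowski and Shelah \cite{RS05} had shown that two normal filters which
concentrate on complementary stationary sets may have different dominating
numbers. To our knowledge it has remained open which sets can be
$\Sp(\kappa)$ or $\Spn(\kappa)$. We settle this for supercompact $\kappa$.

\begin{definition}
\label{adm}
A tuple $(\beta,\theta,\mu,A_0,A)$ is {\em admissible\/} (for $\kappa$) if
\begin{enumerate}
\item[(i)] $\beta\leq\theta\leq\mu$ are cardinals, $\beta$ is regular,
$\kappa<\beta\leq\cf(\theta)$ and $\kappa<\cf(\mu)$,
\item[(ii)] $A$ is a set of regular cardinals from $[\beta,\theta]$ and
$\emptyset\neq A_0\subseteq A$,
\item[(iii)] if $\nu=\sup(A\cap\nu)$ and $\kappa\leq\cf(\nu)<\beta$, then
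$\nu^+\in A$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{main}
\begin{enumerate}
\item If $\kappa$ is strongly compact, then the tuple
\[\big(\gb_\kappa,\gd_\kappa,2^\kappa,\Spn(\kappa),\Sp(\kappa)\big)\]
is admissible.
\item Assume GCH, let $\kappa$ be supercompact and let
$(\beta,\theta,\mu,A_0,A)$ be admissible. Then there is a forcing extension
preserving all cofinalities $\geq\kappa$ in which $\kappa$ is supercompact and
\[\gb_\kappa=\beta,\quad\gd_\kappa=\theta,\quad 2^\kappa=\mu,\quad
\Spn(\kappa)=A_0,\quad\Sp(\kappa)=A.\]
\end{enumerate}
\end{theorem}

Part (1) is proved in Section 2. The main difficulty in part (2) is to exclude
unwanted cofinalities, since every $\kappa$--complete filter of the extension
extends to a $\kappa$--complete ultrafilter. As in \cite{RS05}, we tell
filters apart by the stationary sets they contain, but here every measure has
to be accounted for. In Section 3 we define a forcing notion which adds sets
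$T_X\subseteq\kappa$, indexed by the small subsets $X$ of a set $I$. Modulo
the club filter, the functions on $T_X$ are controlled by a product
$\prod_{i\in X}\lambda_i$, and one further scale takes care of the measures
which contain no $T_X$. The use of a product to rank names goes back to the
non-linear iterations of Hechler \cite{He74} and Cummings and Shelah
\cite{CS95}, and conditions of uniform height are a standard tool for shooting
clubs. To get directed closure we allow the requirements concerning the extra
scale to be postponed. In Section 4 we compute $\cf(U)$ for all measures in
the extension, and Section 5 lists some of the resulting models. We make no
attempt to minimize the large cardinal hypothesis.
\medskip

\noindent {\bf Notation:}\quad We follow Kanamori \cite{Ka03}, with these
conventions.
\begin{enumerate}
\item For conditions, $p\leq q$ means that $q$ is the stronger one.
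\item $\gb_\kappa$ and $\gd_\kappa$ are the least sizes of an unbounded and of
a cofinal subset of $\kk$, ordered by domination modulo bounded sets.
\item A statement holds {\em for almost all $\gamma\in Z$\/} if it holds for
all $\gamma\in Z\cap C$, for some club $C\subseteq\kappa$.
\item An ordinal $\gamma>0$ is an {\em accumulation point\/} of a set $Z$ of
ordinals if $\gamma=\sup(Z\cap\gamma)$.
\end{enumerate}

\section{Preliminaries on ultrapowers}
We will quote the following results.

\begin{fact}
\label{facts}
Let $\kappa$ be regular and uncountable.
\begin{enumerate}
\item {\rm (Cummings and Shelah \cite{CS95})}\quad $\gb_\kappa$ is regular and
$\kappa<\gb_\kappa\leq\cf(\gd_\kappa)$. If $\kappa>\beth_\omega$, then
$\gb_\kappa$ and $\gd_\kappa$ are unchanged when domination modulo bounded
sets is replaced by domination on a club.
\item {\rm (Solovay \cite{So74})}\quad If $\kappa$ is strongly compact, then
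$\sigma^{<\kappa}=\sigma$ for every regular $\sigma\geq\kappa$.
\item {\rm (Shelah; see \cite[\S 2]{AM10})}\quad If $\nu$ is singular of
uncountable cofinality, then for some club $C\subseteq\nu$ of cardinals the
product $\prod_{\sigma\in C}\sigma^+$ has true cofinality $\nu^+$ modulo
bounded sets.
\item {\rm (Ulam, Tarski; see \cite[\S 16]{Ka03})}\quad Suppose that
$\tau>\kappa$ carries a proper $\tau$--complete $\kappa^+$--saturated ideal
containing all singletons. Then $\tau$ is not a successor cardinal, and if
$2^\kappa<\tau$, then $\tau$ is measurable.
\end{enumerate}
\end{fact}

\begin{observation}
\label{conv}
Let $\lambda$ be regular and let $\langle x_\eta:\eta<\lambda\rangle$ be a
sequence in a linear order $L$. If each element of $L$ is below $x_\eta$ for
all sufficiently large $\eta$, then $\cf(L)=\lambda$.
\end{observation}

The next argument is the classical passage to the least element of the
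highest sky; see Kanamori \cite{Ka76}.

\begin{proposition}
\label{sky}
For every measure $U$ there is a measure $U'$ extending the club filter such
that $\cf(U')=\cf(U)$.
\end{proposition}

\begin{proof}
Let $j=j_U$ and $\vare=[{\rm id}]_U$. Let $\delta$ be the least ordinal such
that $\vare\leq j(h)(\delta)$ for some non-decreasing $h\in\kk$, and fix such
an $h$. Then $\kappa\leq\delta\leq\vare$. Suppose that $C$ is a club and
$\delta\notin j(C)$. Put $\delta'=\max(j(C)\cap\delta)$ and
$n(\alpha)=\min(C\setminus(\alpha+1))$. Then $\vare\leq j(h\circ n)(\delta')$,
contradicting the minimality of $\delta$. Hence
$U'=\{Z\subseteq\kappa:\delta\in j(Z)\}$ is a measure extending the club
filter. The map $[f]_{U'}\mapsto j(f)(\delta)$ is increasing. Its range is
cofinal in $j(\kappa)$, because $j(f)(\vare)\leq j(f\circ h)(\delta)$ for all
non-decreasing $f$.
\end{proof}

\begin{proposition}
\label{limit}
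Let $\tau<\gb_\kappa$, let $\lambda_i\in\Sp(\kappa)$ for $i<\tau$, and let $D$
be a $\kappa$--complete ultrafilter on $\tau$. Then
$\cf\big(\prod_{i<\tau}\lambda_i/D\big)\in\Sp(\kappa)$.
\end{proposition}

\begin{proof}
Choose measures $U_i$ with $\cf(U_i)=\lambda_i$, and let $U$ be the measure
consisting of all $Z\subseteq\kappa$ with $\{i<\tau:Z\in U_i\}\in D$. The map
$f\mapsto\langle[f]_{U_i}:i<\tau\rangle$ induces an order embedding of $\kk/U$
into $\prod_{i<\tau}j_{U_i}(\kappa)/D$. Since any $\tau$ functions are
dominated by a single one, the embedding is cofinal. The latter order also
contains a cofinal copy of $\prod_{i<\tau}\lambda_i/D$.
\end{proof}

The following consequence of strong compactness is known. We include the
proof, which is a version of Silver's argument.

\begin{proposition}
\label{pcf}
Assume that $\kappa$ is strongly compact, $\tau\geq\kappa$ is regular, and
$\langle\lambda_i:i<\tau\rangle$ is an increasing sequence of regular
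cardinals above $\tau$ with supremum $\nu$. Then
$\cf\big(\prod_{i<\tau}\lambda_i/D\big)=\nu^+$ for every uniform ultrafilter
$D$ on $\tau$.
\end{proposition}

\begin{proof}
Any fewer than $\nu$ functions are bounded modulo $D$, and $\nu$ is singular,
so the cofinality is at least $\nu^+$. For $\gamma\leq\tau$ put
$\nu_\gamma=\sup_{i<\gamma}\lambda_i$ and $\Pi_\gamma=\prod_{i<\gamma}
\lambda_i$, ordered pointwise. Note that $\nu_i<\lambda_i$ for $i<\tau$. We
show by induction on limit $\gamma\leq\tau$ that $\Pi_\gamma$ has a cofinal
subset of size at most $\nu_\gamma^+$. By the inductive hypothesis, for every
$\delta<\gamma$ the order $\Pi_\delta$ has a cofinal subset of size at most
$\lambda_\delta$. If $\cf(\gamma)=\omega$, this gives the bound
$\nu_\gamma^{\aleph_0}$, which is at most $\nu_\gamma^+$ by \ref{facts}(2).

Let $\cf(\gamma)>\omega$. By \ref{facts}(3) there are a club
$C\subseteq\gamma$ of limit ordinals and a family
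$\{h_\alpha:\alpha<\nu_\gamma^+\}\subseteq\prod_{\delta\in C}\nu_\delta^+$
which is cofinal modulo bounded sets. For $\delta\in C$ let
$\{s^\delta_\zeta:\zeta<\nu_\delta^+\}$ be cofinal in $\Pi_\delta$, and
relist $\{s^\delta_\zeta:\zeta\leq h_\alpha(\delta)\}$ as
$\{s^{\alpha,\delta}_\zeta:\zeta<\nu_\delta\}$. For $i<\gamma$ put
\[t_\alpha(i)=\sup\{s^{\alpha,\delta}_\zeta(i):i<\delta\in C\mbox{ and }
\zeta<\nu_i\}<\lambda_i.\]
Given $s\in\Pi_\gamma$, there is $\alpha$ such that for all large
$\delta\in C$ we have $s\rest\delta\leq s^{\alpha,\delta}_{\zeta(\delta)}$ for
some $\zeta(\delta)<\nu_\delta$. By Fodor's lemma there is $k<\gamma$ such
that $\zeta(\delta)<\nu_k$ for unboundedly many $\delta$. Then
$s(i)\leq t_\alpha(i)$ for all $i\geq k$. Combining the functions $t_\alpha$
with the cofinal subsets of the orders $\Pi_k$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
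Clause \ref{adm}(i) follows from \ref{facts}(1) and K\"onig's lemma. Clause
(ii) holds because a dominating family is cofinal in $\kk/U$, while a family
cofinal in $\kk/U$ is unbounded. For (iii), let $\tau=\cf(\nu)$ and pick an
increasing sequence $\langle\lambda_i:i<\tau\rangle$ in $\Sp(\kappa)$ with
supremum $\nu$. All its terms are at least $\gb_\kappa>\tau$. By strong
compactness there is a uniform $\kappa$--complete ultrafilter on $\tau$, so
\ref{limit} and \ref{pcf} give $\nu^+\in\Sp(\kappa)$.
\end{proof}

\section{Forcing with postponed requirements}

\begin{context}
\label{con}
In Sections 3 and 4 we assume the following about the ground model $\bV$.
\begin{enumerate}
\item[(a)] $\kappa$ is supercompact and remains so after any
$({<}\kappa)$--directed closed forcing.
\item[(b)] If $\bbP$ is $({<}\kappa)$--directed closed, $G\subseteq\bbP$ is
generic and $\chi$ is a sufficiently large cardinal, then in some extension
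$\bV'$ of $\bV[G]$ by a $({\leq}\chi)$--closed forcing there is an elementary
$j:\bV\longrightarrow M$ with critical point $\kappa$ such that
$j(\kappa)>\chi$ and $M$ is closed under $\chi$--sequences in $\bV'$.
\item[(c)] $(\beta,\theta,\mu,A_0,A)$ is admissible, $2^\kappa=\kappa^+$,
$\theta^{<\beta}=\theta$, $\mu^\kappa=\mu$, and $\nu^{<\beta}\leq\nu^+$ for
all cardinals $\nu\geq\beta$.
\item[(d)] There is no measurable cardinal in the interval $(\kappa,\beta)$.
\end{enumerate}
\end{context}

\begin{proposition}
\label{prep}
Under the assumptions of \ref{main}(2), Context \ref{con} holds in an
extension which preserves all cofinalities $\geq\kappa$.
\end{proposition}

\begin{proof}
Force with Laver's preparation $\bbR$ (see \cite{La78}), which is
$\kappa$--cc and of size $\kappa$. Then force with $\bbQ$, where $\bbQ$ adds
$\beta$ Cohen subsets of $\kappa^+$ if $\beta>\kappa^+$, and is trivial
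otherwise. Clause (c) follows from GCH by counting names, and (d) holds since
$2^{\kappa^+}\geq\beta$. Clause (a) is Laver's theorem, and (b) is a step in
its proof. Namely, take a $\chi$--supercompactness embedding $j$ of the
original model for which the Laver function anticipates $\bbQ*\bbP$ and
$\chi$. Force with the remaining part of $j(\bbR)$, and then with $j(\bbQ)$
above a master condition. Both forcings are $({\leq}\chi)$--closed, and $j$
lifts as required.
\end{proof}

Fix a set $I$ of size $\theta$, a map $i\mapsto\lambda_i$ from $I$ onto $A$,
and a cardinal $\lambda_*\in A_0$. Put
\[I_0=\{i\in I:\lambda_i\in A_0\},\qquad\cX=[I]^{<\beta},\qquad
\cS=\bigcup_{X\in\cX}\prod_{i\in X}\lambda_i.\]
For $r,s\in\cS$ write $r\preceq s$ if $r(i)\leq s(i)$ for all
$i\in\Dom(r)\cap\Dom(s)$. The symbols $\cX$ and $\cS$ always refer to these
ground model sets. Both have size $\theta$.

\begin{definition}
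\label{forcing}
By induction on $\xi\leq\lambda_*$ we define sets $\Gamma_\xi$ of {\em
coordinates\/} and forcing notions $\bbP_\xi$. Coordinates of different kinds
are regarded as distinct even when their labels coincide. Some coordinates $c$
are {\em club coordinates}. These come with a finite set $\att(c)$ of {\em
attached\/} coordinates and a {\em memory\/} $\mem(c)\supseteq\att(c)$ of size
at most $\kappa$. A set of coordinates is {\em closed\/} if it includes the
memory of each of its club coordinates.
\begin{enumerate}
\item $\Gamma_0$ consists of $\mu$ {\em free coordinates}, the {\em set
coordinates\/} $X\in\cX$, the {\em function coordinates\/} $s\in\cS$, and
club coordinates called rules. A {\em rule\/} is a triple
$c=(X,Y,\langle X_\vare:\vare<\rho\rangle)$ with $X,Y,X_\vare\in\cX$ such that
either
\begin{itemize}
\item $\rho<\kappa$ and $X\cap Y\subseteq\bigcup_{\vare<\rho}X_\vare$ (a {\em
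short\/} rule), or
\item $\rho=\kappa$ and $X\cap Y\cap I_0\subseteq\bigcup_{\vare<\rho}X_\vare$
(a {\em long\/} rule).
\end{itemize}
A short rule {\em applies\/} to all ordinals, and a long rule applies only to
regular cardinals. We let $\att(c)=\{X,Y\}$ and
$\mem(c)=\att(c)\cup\{X_\vare:\vare<\rho\}$.
\item A {\em $\xi$--code\/} is a sequence
$\dot f=\langle B_\gamma,v_\gamma:\gamma<\kappa\rangle$, where $B_\gamma$ is a
maximal antichain of $\bbP_\xi$ of size at most $\kappa$ and
$v_\gamma:B_\gamma\longrightarrow\kappa$. Let $w(\dot f)$ be the least closed
set including the domains of all members of all $B_\gamma$, so
$|w(\dot f)|\leq\kappa$. Define $r_{\dot f}\in\cS$, with domain
$\bigcup\{\Dom(s):s\in w(\dot f)\cap\cS\}$, by
\[r_{\dot f}(i)=\sup\{s(i)+1:s\in w(\dot f)\cap\cS\mbox{ and }
i\in\Dom(s)\}.\]
\item $\Gamma_{\xi+1}$ consists of $\Gamma_\xi$, a new function coordinate
$\xi$ and, for each $\xi$--code $\dot f$, the following club coordinates:
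\begin{itemize}
\item a {\em local bound\/} $c=(\xi,\dot f,s)$ for each $s\in\cS$ with
$r_{\dot f}\preceq s$; its {\em target\/} is $s$, and
$\att(c)=\{s,\Dom(s)\}$;
\item a {\em global bound\/} $c=(\xi,\dot f,X)$ for each $X\in\cX$ with
$\Dom(r_{\dot f})\subseteq X$; its {\em target\/} is $\xi$, and
$\att(c)=\{\xi,X\}$.
\end{itemize}
In both cases $\mem(c)=\att(c)\cup w(\dot f)$. At limit stages
$\Gamma_\xi=\bigcup_{\zeta<\xi}\Gamma_\zeta$.
\item An {\em approximation\/} $p$ consists of an ordinal $\hgt(p)<\kappa$, a
set $\Dom(p)$ of fewer than $\kappa$ coordinates, and sets
$p(c)\subseteq\hgt(p)$ for $c\in\Dom(p)$. We demand
$\att(c)\subseteq\Dom(p)$ for all club coordinates $c\in\Dom(p)$. We let
$p\leq q$ if $\hgt(p)\leq\hgt(q)$, $\Dom(p)\subseteq\Dom(q)$ and
$p(c)=q(c)\cap\hgt(p)$ for all $c\in\Dom(p)$.
\item Let $d\in\Dom(p)$ be a function coordinate. We say that {\em $p$ bounds
$\dot f$ by $d$ at $\gamma$\/} if $p(d)$ has a point above $\gamma$ and there
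is $a\in B_\gamma$ such that
\[a\leq p\quad\mbox{ and }\quad
v_\gamma(a)<\min\big(p(d)\setminus(\gamma+1)\big).\]
\item For a club coordinate $c\in\Dom(p)$ and $\gamma<\hgt(p)$, the {\em
requirement\/} $R(c,\gamma)$ on $p$ is the following.
\begin{itemize}
\item For a rule $c=(X,Y,\langle X_\vare:\vare<\rho\rangle)$: if $c$ applies
to $\gamma$ and $\gamma\in p(X)\cap p(Y)$, then for some
$\vare<\min(\gamma,\rho)$ we have $X_\vare\in\Dom(p)$ and
$\gamma\in p(X_\vare)$.
\item For a local bound $c=(\zeta,\dot f,s)$: if $\gamma\in p(\Dom(s))$, then
$p$ bounds $\dot f$ by $s$ at $\gamma$.
\item For a global bound $c=(\zeta,\dot f,X)$: if $\gamma\notin p(X)$ {\em and
$p(\zeta)$ has a point above $\gamma$}, then $p$ bounds $\dot f$ by $\zeta$ at
$\gamma$.
\end{itemize}
\item $\bbP_\xi$ is the set of approximations $p$ with
$\Dom(p)\subseteq\Gamma_\xi$ which satisfy $R(c,\gamma)$ whenever
$c\in\Dom(p)$ is a club coordinate and $\gamma<\hgt(p)$ is an accumulation
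point of $p(c)$.
\end{enumerate}
Finally, $\Gamma=\Gamma_{\lambda_*}$ and $\bbP=\bbP_{\lambda_*}$.
\end{definition}

Each $\Gamma_\xi$ is closed. For a closed set $w$, let $p\rest w$ be the
approximation of height $\hgt(p)$ obtained by discarding the coordinates
outside $w$. Note the difference between the two kinds of bounds: a global
bound asks for nothing at $\gamma$ until its target receives a point above
$\gamma$.

\begin{observation}
\label{persist}
Let $p$ be an approximation, $c\in\Dom(p)$ a club coordinate, and
$\gamma<\hgt(p)$.
\begin{enumerate}
\item If $w$ is closed and $c\in w$, then $p$ satisfies $R(c,\gamma)$ if and
only if $p\rest w$ does.
\item If $p$ satisfies $R(c,\gamma)$ and $p\leq q$, then $q$ satisfies
$R(c,\gamma)$, except possibly when $c$ is a global bound whose target has a
point above $\gamma$ in $q$ but none in $p$.
\end{enumerate}
\end{observation}

\begin{proposition}
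\label{basic}
\begin{enumerate}
\item If $p\in\bbP$ and $w$ is closed, then $p\rest w\in\bbP$.
\item Let $p\in\bbP$ and let $q\geq p$ be an approximation such that
$q(c)=p(c)$ for $c\in\Dom(p)$ and $q(c)=\emptyset$ for all other
$c\in\Dom(q)$. Then $q\in\bbP$. So we may always raise the height and add
coordinates; we call this {\em padding}.
\item The union of a directed family of fewer than $\kappa$ conditions is a
condition. Hence $\bbP$ and all $\bbP_\xi$ are $({<}\kappa)$--directed closed.
\item $\bbP$ is $\kappa^+$--cc and $|\bbP|=\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad By \ref{persist}(1).
\smallskip

\noindent (2)\quad The old requirements persist by \ref{persist}(2). The only
possible new accumulation point is $\gamma=\hgt(p)$. It belongs to no $q(X)$,
and no target has a point above it, so every $R(c,\gamma)$ holds vacuously.
\smallskip

\noindent (3)\quad Let $q$ be the union, whose height is the supremum of the
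heights. Let $\gamma<\hgt(q)$ be an accumulation point of $q(c)$. Pick a
member $p$ of the family with $c\in\Dom(p)$ and $\gamma<\hgt(p)$. If $c$ is a
global bound whose target has a point above $\gamma$ in $q$, then by
directedness we may assume that it has one in $p$. Now use \ref{persist}(2).
\smallskip

\noindent (4)\quad Since $\kappa^{<\kappa}=\kappa$, among any $\kappa^+$
conditions there are two of the same height which agree on their common
coordinates. Their union is a condition by \ref{persist}(2), as the target of
a bound belongs to the domain of every condition containing that bound. Using
\ref{con}(c) one sees inductively that $|\Gamma_\xi|=|\bbP_\xi|=\mu$.
\end{proof}

\begin{proposition}
\label{dense}
\begin{enumerate}
\item Every maximal antichain of $\bbP_\xi$ is a maximal antichain of $\bbP$,
and so of $\bbP_\zeta$ for $\xi\leq\zeta\leq\lambda_*$.
\item For every $d\in\Gamma$ and $\alpha<\kappa$, the conditions $q$ such that
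$d\in\Dom(q)$ and $q(d)\not\subseteq\alpha$ are dense in $\bbP$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Members of $\bbP_\xi$ which are compatible in $\bbP$ are compatible
in $\bbP_\xi$, by \ref{basic}(1). Let $p\in\bbP$. By padding we may assume
that $\hgt(p)$ is a successor ordinal. It is enough to show that each
$q\in\bbP_\xi$ with $q\geq p\rest\Gamma_\xi$ is compatible with $p$. Let
$q\oplus p$ be the approximation of height $\hgt(q)$ which agrees with $q$ on
$\Dom(q)$ and with $p$ on $\Dom(p)\setminus\Gamma_\xi$. The requirements for
coordinates in $\Gamma_\xi$ hold by \ref{persist}(1). Let
$c\in\Dom(p)\setminus\Gamma_\xi$ be a club coordinate. All accumulation points
of $p(c)$ are below $\hgt(p)$. If $c$ is a global bound, then its target is
also outside $\Gamma_\xi$, so it has received no new points. Thus the
requirements for $c$ persist, and $q\oplus p\in\bbP$.
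\smallskip

\noindent (2)\quad Let $p\in\bbP$. We may assume that $d\in\Dom(p)$ and that
$\delta=\hgt(p)$ is a successor ordinal above $\alpha$. If $d$ is not one of
the function coordinates $\xi<\lambda_*$, raise the height by one and put
$\delta$ into the set at $d$. This creates no accumulation points, and the old
requirements persist.

Suppose that $d=\xi$. By \ref{basic}(3) there is $q\geq p\rest\Gamma_\xi$ in
$\bbP_\xi$ which, for every global bound $(\xi,\dot f,X)\in\Dom(p)$ and every
$\gamma<\delta$, extends a member $a$ of the $\gamma$--th antichain of
$\dot f$. Pad $q$ so that its height is a successor ordinal $\vare$ above all
the corresponding values $v_\gamma(a)$. Take the condition $q\oplus p$, raise
its height by one, and put $\vare$ into the set at $\xi$. The only
requirements that might fail are $R(c,\gamma)$, where $c\in\Dom(p)$ has target
$\xi$, $\gamma<\delta$, and $p(\xi)$ has no point above $\gamma$. These hold
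by the choice of $q$ and $\vare$.
\end{proof}

Padding puts new ordinals into no set coordinate. The next theorem says that,
under suitable assumptions, the height of a condition may instead be put into
the set coordinates containing a given $i\in I$.

\begin{definition}
\label{ready}
A condition $p$ of limit height $\delta$ is {\em ready for $i\in I$\/} if
\begin{enumerate}
\item[(a)] $\{i\}\in\Dom(p)$,
\item[(b)] $p(d)$ is unbounded in $\delta$ for each function coordinate
$d\in\Dom(p)$,
\item[(c)] if a rule $(X,Y,\langle X_\vare:\vare<\rho\rangle)\in\Dom(p)$
applies to $\delta$ and $i\in X\cap Y$, then $i\in X_\vare\in\Dom(p)$ for some
$\vare<\min(\delta,\rho)$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{key}
If $p$ is ready for $i$ and $\delta=\hgt(p)$, then there is $q\geq p$ in
$\bbP$ such that $\delta\in q(\{i\})$.
\end{theorem}

\begin{proof}
For $c\in\Gamma$ let $\bar c$ be the least closed set containing $c$, and put
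\[\rk(c)=\sup\{s(i)+1:s\in\bar c\cap\cS\mbox{ and }i\in\Dom(s)\}.\]
The sets $W_\eta=\{c:\rk(c)\leq\eta\}$ and $W_{<\eta}=\{c:\rk(c)<\eta\}$ are
closed. Set coordinates, rules and the function coordinates $\xi<\lambda_*$
have rank $0$. Let $\langle\eta_\alpha:\alpha<\alpha^*\rangle$ be the
increasing enumeration of $\{\rk(c):c\in\Dom(p)\}$, so $\eta_0=0$ and
$\alpha^*<\kappa$. We construct an increasing sequence of conditions
$q_\alpha$ such that
\[\Dom(q_\alpha)\subseteq W_{\eta_\alpha}\quad\mbox{ and }\quad
p\rest W_{\eta_\alpha}\leq q_\alpha.\]
By \ref{ready}(b) and \ref{persist}(2), the requirements of $p$ at ordinals
below $\delta$ will persist throughout.

Obtain $q_0$ from $p\rest W_0$ by raising the height to $\delta+1$ and putting
$\delta$ into exactly those set coordinates $X\in\Dom(p)$ for which $i\in X$.
We check $R(c,\delta)$ for $c\in\Dom(q_0)$. For rules it holds by
\ref{ready}(c). A local bound $(\xi,\dot f,s)$ of rank $0$ has
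$i\notin\Dom(s)$, so $\delta\notin q_0(\Dom(s))$. The target of a global bound
has no point above $\delta$. Hence $q_0\in\bbP$.

Let $0<\alpha<\alpha^*$ and $\eta=\eta_\alpha$. The union $q'$ of the previous
conditions is a condition with $\Dom(q')\subseteq W_{<\eta}$ and
$p\rest W_{<\eta}\leq q'$. Let $N=\{c\in\Dom(p):\rk(c)=\eta\}$. Call $c\in N$
{\em critical\/} if it is a local bound $(\xi,\dot f,s)$ with $i\in\Dom(s)$.
For such $c$, the relation $r_{\dot f}\preceq s$ implies that
\[\eta=s(i)+1,\qquad s\in N,\qquad w(\dot f)\subseteq W_{<\eta}.\]
Using \ref{dense}(1) and \ref{basic}(3), extend $q'$ in $\bbP$ to a condition
which, for each critical $(\xi,\dot f,s)$, extends a member $a$ of the
$\delta$--th antichain of $\dot f$. Restrict this condition to $W_{<\eta}$.
The restriction still extends $q'$ and all these $a$. Pad it to a condition
$q''$ whose height is a successor ordinal $\vare$ above all the values
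$v_\delta(a)$. Define $q_\alpha$, of height $\vare+1$ and with domain
$\Dom(q'')\cup N$, by
\[q_\alpha(c)=\begin{cases}
q''(c)&\mbox{if }c\in\Dom(q''),\\
p(c)\cup\{\vare\}&\mbox{if }c\in N\cap\cS,\\
p(c)&\mbox{if }c\in N\setminus\cS.
\end{cases}\]
This is an approximation, because the coordinates attached to a member of $N$
lie in $\Dom(p)\cap W_\eta$. Since $q_\alpha\rest W_{<\eta}$ is a padding of
$q''$, it remains to verify $R(c,\delta)$ for club coordinates $c\in N$. As
$\eta>0$, such a $c$ is not a rule.
\begin{itemize}
\item If $c=(\xi,\dot f,X)$ is a global bound, then $\rk(c)>0$ gives
$i\in\Dom(r_{\dot f})\subseteq X$. So $\delta\in q_\alpha(X)$ and there is
nothing to check.
\item If $c=(\xi,\dot f,s)$ is a local bound which is not critical, then
$\delta\notin q_\alpha(\Dom(s))$ and again there is nothing to check.
\item If $c=(\xi,\dot f,s)$ is critical, then $\vare$ is the first point of
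$q_\alpha(s)$ above $\delta$, so $q_\alpha$ bounds $\dot f$ by $s$ at
$\delta$.
\end{itemize}
Thus $q_\alpha\in\bbP$. The union of all the $q_\alpha$ is as required.
\end{proof}

\section{Consequences for the measures}
Let $G\subseteq\bbP$ be generic over $\bV$. By \ref{basic} and \ref{con}(a),
cofinalities are preserved and $\kappa$ is supercompact in $\bV[G]$. For
$c\in\Gamma$ let $G_c=\bigcup\{p(c):p\in G,\ c\in\Dom(p)\}$. It is unbounded
in $\kappa$ by \ref{dense}(2), so its accumulation points below $\kappa$ form
a club. For a set coordinate $X$ we write $T_X$ for $G_X$, and for a function
coordinate $d$ we put
\[g_d(\gamma)=\min\big(G_d\setminus(\gamma+1)\big)\qquad(\gamma<\kappa).\]

\begin{proposition}
\label{generic}
The following hold in $\bV[G]$.
\begin{enumerate}
\item If $(X,Y,\langle X_\vare:\vare<\rho\rangle)$ is a rule, then for almost
all $\gamma\in T_X\cap T_Y$ to which it applies there is
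$\vare<\min(\gamma,\rho)$ with $\gamma\in T_{X_\vare}$.
\item For each $f\in\kk$ there are $r_f\in\cS$ and $\xi_f<\lambda_*$ such that
\begin{enumerate}
\item if $s\in\cS$ and $r_f\preceq s$, then $f(\gamma)<g_s(\gamma)$ for almost
all $\gamma\in T_{\Dom(s)}$,
\item if $\Dom(r_f)\subseteq X\in\cX$ and $\xi_f\leq\xi<\lambda_*$, then
$f(\gamma)<g_\xi(\gamma)$ for almost all $\gamma\in\kappa\setminus T_X$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Clause (1) is witnessed by the accumulation points of $G_c$, where $c$ is the
rule. For (2), take a name for $f$ and maximal antichains deciding its values.
They have size at most $\kappa$, so they lie in some $\bbP_{\xi_f}$ with
$\xi_f<\lambda_*$. Together with the values decided they form a $\xi$--code
$\dot f$ for every $\xi\in[\xi_f,\lambda_*)$. Put $r_f=r_{\dot f}$. Then (a)
is witnessed by the local bound $(\xi_f,\dot f,s)$, and (b) by the global
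bound $(\xi,\dot f,X)$. In (b) we use that $G_\xi$ is unbounded, so no
requirement is postponed forever.
\end{proof}

\begin{proposition}
\label{stat}
In $\bV[G]$, the set $T_{\{i\}}$ is stationary for every $i\in I$, and it
belongs to a normal measure for every $i\in I_0$.
\end{proposition}

\begin{proof}
Work in $\bV$. Let $\dot C$ be a name for a club and let $p_0\in\bbP$. We may
assume that $\{i\}\in\Dom(p_0)$ and $\hgt(p_0)>\omega$. Using \ref{basic} and
\ref{dense}(2), choose conditions $p_0\leq p_1\leq\ldots$ so that
\begin{itemize}
\item $p_{n+1}$ forces $\dot C$ to meet the interval
$(\hgt(p_n),\hgt(p_{n+1}))$,
\item each function coordinate of $p_n$ has a point above $\hgt(p_n)$ in
$p_{n+1}$,
\item for each short rule $c\in\Dom(p_n)$ of length $\rho$ we have
$\mem(c)\subseteq\Dom(p_{n+1})$ and $\rho<\hgt(p_{n+1})$.
\end{itemize}
The union has height $\delta>\omega$ of countable cofinality, so no long rule
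applies to $\delta$. Hence the union is ready for $i$. By \ref{key}, some
extension of it forces $\delta\in\dot C\cap T_{\{i\}}$.

Now let $i\in I_0$. Take $\chi\geq\mu$, $\bV'$ and $j:\bV\longrightarrow M$ as
in \ref{con}(b). The directed set $j[G]$ belongs to $M$ and has size less than
$j(\kappa)$ there, so its union $p$ is a condition in $j(\bbP)$. We have
\[\hgt(p)=\kappa,\qquad\Dom(p)=j[\Gamma],\qquad p(j(c))=G_c.\]
In $M$, this condition is ready for $j(i)$. Clauses (a) and (b) of
\ref{ready} are clear. For (c), let
$c=(X,Y,\langle X_\vare:\vare<\rho\rangle)$ be a rule with
$j(i)\in j(X)\cap j(Y)$. Then $i\in X\cap Y\cap I_0$, so $i\in X_\vare$ for
some $\vare<\rho\leq\kappa$. The $\vare$--th set of the rule $j(c)$ is
$j(X_\vare)$, and it belongs to $\Dom(p)$.

By \ref{key} applied in $M$, there is $q\geq p$ in $j(\bbP)$ with
$\kappa\in q(\{j(i)\})$. The forcing $j(\bbP)$ is $({\leq}\chi)$--closed in
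$\bV'$. Let $H\subseteq j(\bbP)$ be generic over $\bV'$ with $q\in H$, and
lift $j$ to $j:\bV[G]\longrightarrow M[H]$. Put
\[U=\{Z\in\bV[G]:Z\subseteq\kappa\mbox{ and }\kappa\in j(Z)\}.\]
In $\bV[G]$ we have $2^\kappa\leq\mu\leq\chi$, and $\bV'[H]$ has no new
$\chi$--sequences of elements of $\bV[G]$. Therefore $U\in\bV[G]$. It is a
normal measure there, and $T_{\{i\}}\in U$.
\end{proof}

\begin{proposition}
\label{inv}
In $\bV[G]$ we have $\gb_\kappa=\beta$, $\gd_\kappa=\theta$ and
$2^\kappa=\mu$.
\end{proposition}

\begin{proof}
The sets added at the free coordinates are pairwise distinct, by the first
paragraph of the proof of \ref{dense}(2). So $2^\kappa=\mu$ by \ref{basic}(4).

Let $F\subseteq\kk$ and $|F|<\beta$. By the $\kappa^+$--cc, the set
$\{r_f:f\in F\}$ is included in a ground model subset of $\cS$ of size less
than $\beta$. Since $\beta$ is regular and $\beta\leq\min(A)$, there are
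$s\in\cS$ and $\xi<\lambda_*$ such that for all $f\in F$
\[\Dom(r_f)\subseteq\Dom(s),\qquad r_f\preceq s,\qquad\xi_f\leq\xi.\]
By \ref{generic}(2), the function $\max(g_s,g_\xi)$ dominates each $f\in F$ on
a club. There are only $\theta$ functions of this form. Hence
$\gb_\kappa\geq\beta$ and $\gd_\kappa\leq\theta$ by \ref{facts}(1).

For $i\in I$ let $h_i=g_s$, where $s=\{\langle i,0\rangle\}$. If
$i\notin\Dom(r_f)$, then $f<h_i$ on a stationary set, by \ref{generic}(2a)
and \ref{stat}. So each $f$ dominates fewer than $\beta$ of the $\theta$
functions $h_i$, $i\in I$. This gives $\gb_\kappa\leq\beta$ and
$\gd_\kappa\geq\theta$.
\end{proof}

\begin{theorem}
\label{spectra}
In $\bV[G]$ we have $\Sp(\kappa)=A$ and $\Spn(\kappa)=A_0$.
\end{theorem}

\begin{proof}
Let $U$ be a measure extending the club filter, and put
$\cW=\{X\in\cX:T_X\in U\}$. The short rules and \ref{generic}(1) give the
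following.
\begin{enumerate}
\item[$(*)_1$] $\emptyset\notin\cW$, and $\cW$ is closed under intersections
of two sets. If a member of $\cW$ is covered by a ground model sequence of
fewer than $\kappa$ sets from $\cX$, then one of these sets is in $\cW$.
\end{enumerate}
We record two cases in which $\cf(U)$ is immediate from \ref{conv}.
\begin{enumerate}
\item[$(*)_2$] If $\cW=\emptyset$, then $\cf(U)=\lambda_*$.
\end{enumerate}
Indeed, by \ref{generic}(2b) each $f$ is below $g_\xi$ modulo $U$ for all
large $\xi<\lambda_*$.
\begin{enumerate}
\item[$(*)_3$] If $Y\in\cW$ and $\lambda_i=\lambda$ for all $i\in Y$, then
$\cf(U)=\lambda$.
\end{enumerate}
Indeed, let $s_\eta$ be the function on $Y$ with constant value
$\eta<\lambda$. As $|Y|<\lambda$, for each $f$ we have $r_f\preceq s_\eta$ for
all large $\eta$. By \ref{generic}(2a), $f$ is then below $g_{s_\eta}$ modulo
$U$.

By \ref{stat} and strong compactness, each $T_{\{i\}}$ belongs to a measure
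extending the club filter, and for $i\in I_0$ it belongs to a normal measure.
So $(*)_3$ gives $A\subseteq\Sp(\kappa)$ and $A_0\subseteq\Spn(\kappa)$.
\medskip

Next we show that $\Sp(\kappa)\subseteq A$. By \ref{sky} and $(*)_2$ it is
enough to consider $U$ as above with $\cW\neq\emptyset$. Let $\nu$ be the
least cardinal such that, for some $X\in\cW$, we have $\lambda_i\leq\nu$ for
all $i\in X$. Fix such an $X$. If $\{i\in X:\lambda_i=\nu\}\in\cW$, then
$\cf(U)=\nu\in A$ by $(*)_3$. Otherwise
$Y=\{i\in X:\lambda_i<\nu\}\in\cW$ by $(*)_1$. By the minimality of $\nu$, for
each cardinal $\tau<\nu$ we have
\[\{i\in Y:\lambda_i\leq\tau\}\notin\cW,\quad\mbox{ and so }\quad
Y_\tau=\{i\in Y:\lambda_i>\tau\}\in\cW.\]
Hence $\nu=\sup(A\cap\nu)$ and $\cf(\nu)\leq|Y|<\beta$. Also
$\cf(\nu)\geq\kappa$ by $(*)_1$. Thus $\nu$ is singular, and $\nu^+\in A$ by
\ref{adm}(iii).

We claim that $\cf(U)=\nu^+$. By \ref{generic}(2a), the functions $g_s$ with
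$\Dom(s)=Y$ are cofinal modulo $U$, and by \ref{con}(c) there are at most
$\nu^+$ of them. Conversely, let $F\subseteq\kk$ have size at most $\tau$,
where $\kappa\leq\tau<\nu$. The set $\{r_f:f\in F\}$ is included in a ground
model subset of $\cS$ of size $\tau$. So there is $s\in\cS$ with
$\Dom(s)=Y_\tau$ and $r_f\preceq s$ for all $f\in F$. Then $g_s$ bounds $F$
modulo $U$. Hence $\cf(U)\geq\nu$, and the claim follows since $\nu$ is
singular.
\medskip

Finally we show that $\Spn(\kappa)\subseteq A_0$. Let $U$ be normal. Since
$\lambda_*\in A_0$, we may assume that $\cW\neq\emptyset$. As $U$ concentrates
on regular cardinals, the long rules and normality give the following.
\begin{enumerate}
\item[$(*)_4$] If $X\in\cW$, $\langle X_\vare:\vare<\kappa\rangle\in\bV$ is a
sequence in $\cX$, and $X\cap I_0\subseteq\bigcup_{\vare<\kappa}X_\vare$, then
$X_\vare\in\cW$ for some $\vare<\kappa$.
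\end{enumerate}
In particular there is $X\in\cW$ with $X\subseteq I_0$. By $(*)_3$ it is
enough to find $i\in X$ with $\{i\}\in\cW$. Suppose that there is none. Let
$\dot\cW$ be a name for $\cW$, and let $p\in G$ force that $\dot\cW$ satisfies
$(*)_1$ and $(*)_4$, contains $X$, and contains no one-element subset of $X$.
In $\bV$ put
\[\cJ=\{Y\subseteq X:p\Vdash Y\notin\dot\cW\}.\]
By $(*)_4$, this is a proper $\kappa^+$--complete ideal on $X$ containing all
singletons. It is $\kappa^+$--saturated, because $\bbP$ is $\kappa^+$--cc and
$\dot\cW$ is forced to be closed under intersections.

Let $\tau$ be the least size of a subfamily of $\cJ$ whose union is not in
$\cJ$, so $\kappa<\tau\leq|X|<\beta$. Take such a family
$\{Y_\zeta:\zeta<\tau\}$ of pairwise disjoint sets. Then
$\{Z\subseteq\tau:\bigcup_{\zeta\in Z}Y_\zeta\in\cJ\}$ is a proper
$\tau$--complete $\kappa^+$--saturated ideal on $\tau$ containing all
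singletons. By \ref{facts}(4) we get $\tau>\kappa^+=2^\kappa$, and so $\tau$
is measurable in $\bV$. This contradicts \ref{con}(d).
\end{proof}

Theorem \ref{main}(2) now follows from \ref{prep}, \ref{inv} and
\ref{spectra}.

\section{Some models}

\begin{conclusion}
Assume GCH and let $\kappa$ be supercompact. Each of the following holds in
some extension which preserves all cofinalities $\geq\kappa$ and the
supercompactness of $\kappa$.
\begin{enumerate}
\item $\gb_\kappa=\kappa^+$, $\gd_\kappa=\kappa^{+3}$, and
$\cf(U)=\kappa^{++}$ for every measure $U$.
\item $\Spn(\kappa)=A_0$, where $A_0$ is any given non-empty set of regular
cardinals above $\kappa$.
\item $\Sp(\kappa)=\Spn(\kappa)=A$, where $A$ is any given non-empty set of
regular cardinals above $\kappa$ which contains the successor of each of its
limit points of cofinality $\kappa$.
\end{enumerate}
\end{conclusion}

\begin{proof}
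Apply \ref{main}(2) with $\beta=\kappa^+$. For (1) let
$\theta=\mu=\kappa^{+3}$ and $A_0=A=\{\kappa^{++}\}$. For (2) and (3) let
$\theta=\mu$ be a regular cardinal above the given set, and in (2) let $A$
consist of all regular cardinals in $[\kappa^+,\theta]$.
\end{proof}

By (1), Canjar's theorem \cite{Ca89} has no analogue for $\kappa$--complete
ultrafilters, even when $\kappa$ is supercompact. By \ref{main}(1), the
closure condition in (3) cannot be dropped. The set $\Sp(\kappa)$ may also say
more about $\gb_\kappa$ than the inequality
$\gb_\kappa\leq\min(\Sp(\kappa))$ does. For example,
$\{\kappa^{+\alpha+1}:0<\alpha<\kappa^+\}$ is a possible value of
$\Sp(\kappa)$ with minimum $\kappa^{++}$, but for strongly compact $\kappa$
this value implies $\gb_\kappa=\kappa^+$.

\begin{problem}
\begin{enumerate}
\item Suppose that $\kappa$ is only measurable. Can clause \ref{adm}(iii) fail
for $\Sp(\kappa)$ at a limit point $\nu$ with $\kappa<\cf(\nu)<\gb_\kappa$?
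\item What is the consistency strength of a measurable cardinal $\kappa$ such
that $\gb_\kappa<\cf(U)<\gd_\kappa$ for all measures $U$?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM10} U.~Abraham and M.~Magidor. Cardinal arithmetic. In {\em
Handbook of Set Theory}, pages 1149--1227. Springer, 2010.

\bibitem{BG25} T.~Benhamou and G.~Goldberg. Measures that violate the
Generalized Continuum Hypothesis. arXiv:2503.20094.

\bibitem{BS25} T.~Benhamou and C.~B. Switzer. Eventual capture on a measurable
cardinal. arXiv:2511.07411.

\bibitem{BM99} A.~Blass and H.~Mildenberger. On the cofinality of ultrapowers.
{\em J. Symbolic Logic}, 64:727--736, 1999.

\bibitem{Ca88} M.~Canjar. Countable ultraproducts without CH. {\em Ann. Pure
Appl. Logic}, 37:1--79, 1988.

\bibitem{Ca89} M.~Canjar. Cofinalities of countable ultraproducts: the main
theorem. {\em Notre Dame J. Formal Logic}, 30:539--542, 1989.

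\bibitem{CS95} J.~Cummings and S.~Shelah. Cardinal invariants above the
continuum. {\em Ann. Pure Appl. Logic}, 75:251--268, 1995.

\bibitem{He74} S.~H. Hechler. On the existence of certain cofinal subsets of
${}^\omega\omega$. In {\em Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13,
Part II, pages 155--173. Amer. Math. Soc., 1974.

\bibitem{Ka76} A.~Kanamori. Ultrafilters over a measurable cardinal. {\em Ann.
Math. Logic}, 10:315--356, 1976.

\bibitem{Ka03} A.~Kanamori. {\em The Higher Infinite}. Second edition,
Springer, 2003.

\bibitem{La78} R.~Laver. Making the supercompactness of $\kappa$
indestructible under $\kappa$--directed closed forcing. {\em Israel J. Math.},
29:385--388, 1978.

\bibitem{MS11} H.~Mildenberger and S.~Shelah. The minimal cofinality of an
ultrapower of $\omega$ and the cofinality of the symmetric group can be larger
than $\gb^+$. {\em J. Symbolic Logic}, 76:1322--1340, 2011.

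\bibitem{Ro82} J.~Roitman. Non-isomorphic hyper-real fields from
non-isomorphic ultrapowers. {\em Math. Z.}, 181:93--96, 1982.

\bibitem{RS05} A.~Ros{\l}anowski and S.~Shelah. Reasonably complete forcing
notions. Publication 860 of S.~Shelah, arXiv preprint, 2005.

\bibitem{So74} R.~M. Solovay. Strongly compact cardinals and the GCH. In {\em
Proceedings of the Tarski Symposium}, Proc. Sympos. Pure Math. 25, pages
365--372. Amer. Math. Soc., 1974.

\end{thebibliography}

\end{document}
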